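\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{facs}[theo]{Facts}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ev}{ev}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbF}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}

\title[On the Hasse principle in ternary Waring problems]
{On the Hasse principle in\\ ternary Waring problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the local-global principle for large integers fails for some
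ternary diagonal form with positive coefficients, whatever exponents
$k_1,k_2,k_3\geq2$ with $\sum 1/k_i>1$ are prescribed. The essential case is
that of the pairwise coprime exponents $(2,3,5)$. Here, $6144x^2+y^3+z^5$
represents every integer over every $\bbZ_p$, but omits infinitely many
positive integers over $\bbZ$. We determine the Brauer groups of all the
surfaces $ax^2+by^3+cz^5=n$ over $\bbQ$ and prove that the classical equation
$x^2+y^3+z^5=n$ never has a Brauer--Manin obstruction to integral solubility.
\end{abstract}

\maketitle

\section{Introduction}

An integer $n$ is said to be locally represented by a polynomial $F$ if the
equation $F=n$ is soluble over $\bbR$ and over $\bbZ_p$ for every prime $p$.
Consider a diagonal form
\begin{equation}\label{form}
F=ax^{k_1}+by^{k_2}+cz^{k_3},\qquad 2\leq k_1\leq k_2\leq k_3,\qquad
\tfrac1{k_1}+\tfrac1{k_2}+\tfrac1{k_3}>1,
\end{equation}
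with positive integer coefficients. Its signature $(k_1,k_2,k_3)$ is one of
$(2,2,k)$, $(2,3,3)$, $(2,3,4)$, and $(2,3,5)$. The average number of
representations of $n$ grows like a positive power of $n$. The heuristics of
the circle method therefore suggest that every large, locally represented
integer is a value of $F$, cf.~\cite[Chapter~8]{Va97}. For $a=b=c=1$ and the
last three signatures, almost all positive integers are indeed values. This
is due to H.~Davenport and H.~Heilbronn~\cite{DH}, K.\,F.~Roth~\cite{Ro}, and
R.\,C.~Vaughan~\cite{Va80}, respectively.

In the presence of two squares, the prediction is known to be unreliable.
Ternary quadratic forms may have spinor exceptions. W.\,C.~Jagy and
I.~Kaplansky~\cite{JK} found infinitely many exceptions for $x^2+y^2+z^9$, and
R.~Dietmann and C.~Elsholtz~\cite{DE} did so for $x^2+y^2+z^4$.
F.~Gundlach~\cite{Gu} studied sums of two squares and a power by means of the
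integral Brauer--Manin obstruction of J.-L.~Colliot-Th\'el\`ene and
F.~Xu~\cite{CX}.
\medskip

\noindent{\em Pairwise coprime exponents.}\smallskip

\noindent
The examples in \cite{JK} and \cite{DE} have a norm form on one side of the
equation and a reducible polynomial on the other. For the signature $(2,3,5)$,
no two terms combine to a norm form. Moreover, the geometric Picard group of
the surface is the unimodular lattice $E_8$ and, for general $n$, there is no
non-constant Brauer class. One might thus hope that the prediction is correct
in this signature. As far as we know, it has been open whether this is so, and
also whether some reciprocity law excludes certain integers from being of the
form $x^2+y^3+z^5$. For sums of three cubes, the analogue of the second
question was answered by J.-L.~Colliot-Th\'el\`ene and
O.~Wittenberg~\cite{CW}.
\medskip

\noindent{\em Our results.}\smallskip

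\noindent
We answer both questions in the negative.

\begin{theo}\label{main}
The form $6144x^2+y^3+z^5$ locally represents every integer. However, for no
odd integer $r$ is the equation
\begin{equation}\label{maineq}
6144x^2+y^3+z^5=2^{13}\,3^6\,5^{10}\,r^{30}
\end{equation}
soluble in integers.
\end{theo}

The variables are allowed to have either sign. The other signatures are much
easier, and we arrive at the following statement.

\begin{theo}\label{all}
For every signature as in \eqref{form}, there is a diagonal form with positive
integer coefficients that fails to represent, over $\bbZ$, infinitely many
locally represented positive integers.
\end{theo}

The large constant in \eqref{maineq} is explained by the next result.

\begin{theo}\label{brauer}
Let $a,b,c,n\in\bbQ^*$ and let $U$ be the affine surface $ax^2+by^3+cz^5=n$.
Then
$$\Br(U)/\Br(\bbQ)\cong
\begin{cases}
\bbZ/2\bbZ&\text{if }\ b^5c^9n\in2^{13}\,3^6\,5^{10}\cdot\bbQ^{*15},\\
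0&\text{otherwise.}
\end{cases}$$
\end{theo}

\begin{theo}\label{classical}
For no integer $n\neq0$ is there a Brauer--Manin obstruction to the existence
of an integral point on $x^2+y^3+z^5=n$.
\end{theo}

Theorem~\ref{classical} does not assert that integral points exist. Whether
every large integer is the sum of a square, a cube, and a fifth power is not
decided here.

In Section~\ref{sec_pic}, we describe the Picard group as a Galois module, and
Section~\ref{sec_br} computes its cohomology. Section~\ref{sec_expl} exhibits
the exceptional Brauer class, evaluates it, and proves Theorem~\ref{brauer}.
Theorems~\ref{main} and~\ref{classical} follow in Section~\ref{sec_ex}. The
remaining signatures are treated in Section~\ref{sec_more}.

\section{Del Pezzo surfaces of degree one and\\ complements of cuspidal curves}
\label{sec_pic}

For $N\in\bbQ^*$, let $U_N$ be the non-singular affine surface
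$$x^2+y^3+z^5=N .$$
Multiplying the equation by $a^{15}b^{20}c^{24}$ and rescaling each coordinate,
one sees that
\begin{equation}\label{scale}
\{ax^2+by^3+cz^5=n\}\cong U_N\qquad\text{for }\ N=a^{15}b^{20}c^{24}n .
\end{equation}
We indicate base extension to $\Qb$ by a bar and write $G_k$ for the absolute
Galois group of a number field $k$. Put
$$M_N:=\Pic(\overline U_N),\qquad K:=\bbQ(\mu_{30}).$$
The field $K$ is of degree eight and unramified at $2$.

The first lemma adapts to a cuspidal boundary the arguments given by J.~Jahnel
and D.~Schindler \cite[\S\S3--4]{JS} for complements of anticanonical curves
in degree four.

\begin{lem}\label{geom}
Every invertible function on $\overline U_N$ is constant, $M_N$ is a free
abelian group of rank eight, and $\Br(\overline U_N)=0$.
\end{lem}

\begin{proof}[\bf Proof]
The binary sextic $z^5w-Nw^6$ is square-free. Hence,
$$S\colon\ x^2+y^3+z^5w=Nw^6$$
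is a del Pezzo surface of degree one in $\mathbf P(3,2,1,1)$,
cf.~\cite[\S8.8]{Do}. One has $U_N=S\setminus D$, where the anticanonical
curve $D\colon w=0$ is an irreducible cuspidal cubic. As $D^2=1$, the class of
$D$ is non-zero and primitive in $\Pic(\overline S)\cong\bbZ^9$. This gives the
first two assertions.

Let $P$ be the cusp. By purity \cite[\S3.7]{CS}, we have
$\Br(\overline S\setminus\{P\})=\Br(\overline S)=0$, and the residue map embeds
$\Br(\overline U_N)$ into
$H^1_{\text{\rm\'et}}(\overline D\setminus\{P\},\bbQ/\bbZ)$. This group
vanishes, since $\overline D\setminus\{P\}$ is an affine line.
\end{proof}

The group $\mu_{30}$ operates on $\overline U_N$ by
$$\zeta\cdot(x,y,z)=(\zeta^{15}x,\zeta^{10}y,\zeta^6z)$$
and hence, by push-forward, on $M_N$. In the language of Mordell--Weil
lattices, the resulting structure was studied by T.~Shioda~\cite{Sh} for the
curve $y^2=x^3+t^5+1$.

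\begin{lem}\label{module}
{\rm i)} This operation makes $M_N$ a projective $\mathcal O_K$-module of rank
one, on which $G_\bbQ$ operates semi-linearly. In particular, $G_K$ operates
via a character
$$\psi_N\colon G_K\longrightarrow\mu_{30}.$$
{\rm ii)} Let $N'\in\bbQ^*$ and choose $\rho\in\Qb$ such that $N'=N\rho^{30}$.
Then $\psi_{N'}(\sigma)=\frac{\sigma(\rho)}\rho\,\psi_N(\sigma)$ for every
$\sigma\in G_K$.
\end{lem}

\begin{proof}[\bf Proof]
i) For $\ell=2,3,5$, the quotient map by $\mu_\ell$ is a coordinate projection
$\pi\colon\overline U_N\to\mathbf A^2$. As $\Pic(\mathbf A^2)=0$, the operator
$\sum_{\zeta\in\mu_\ell}\zeta=\pi^*\pi_*$ annihilates $M_N$. The quotient of
the group ring of $\mu_{30}$ by these three elements is
$\bbZ[\zeta_3]\otimes\bbZ[\zeta_5]=\mathcal O_K$. Being torsion-free of
$\bbZ$-rank eight, $M_N$ is projective of rank one over this ring.
Semi-linearity is clear from the formula for the operation. Thus, $G_K$ operates
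by units of $\mathcal O_K$. These are roots of unity, as the operation factors
via a finite group.

ii) The map $\varphi\colon(x,y,z)\mapsto(\rho^{15}x,\rho^{10}y,\rho^6z)$ is an
isomorphism $\overline U_N\to\overline U_{N'}$ that commutes with $\mu_{30}$.
Its conjugate under $\sigma$ is $\varphi\circ\frac{\sigma(\rho)}\rho$.
\end{proof}

\begin{lem}\label{even}
For every $N\in\bbQ^*$, the character $\psi_N$ is of even order.
\end{lem}

\begin{proof}[\bf Proof]
The anticanonical curve $E\colon z=0$ on $S$ is the elliptic curve
$x^2+y^3=N$. Its origin $O$ is the base point of the anticanonical pencil, and
$E\cap U_N=E\setminus\{O\}$. Restriction is therefore a homomorphism
$$\mathrm{res}\colon M_N\longrightarrow\Pic(\overline E\setminus\{O\})=E(\Qb),$$
compatible with $G_\bbQ$ and with $\mu_{30}$. The subgroup $\mu_5$ fixes $E$
pointwise, while the sum of its elements annihilates $M_N$. Hence, the image is
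contained in $E[5]$.

An exceptional curve $C\subset\overline S$ has intersection number $1$ with the
members of the pencil, all of which are irreducible of arithmetic genus one.
It does not pass through $O$, as the member through a second point of $C$ would
then meet it twice. Thus, $\mathrm{res}(C)\neq0$. Since $5$ is inert in
$\bbZ[\zeta_3]$, the module $E[5]$ is one-dimensional over
$\bbZ[\zeta_3]/5=\bbF_{25}$. Consequently, $\mathrm{res}$ maps $M_N$ onto
$E[5]$.

The group $G_{\bbQ(\zeta_3)}$ operates on $E[5]$ via a character $\theta$ with
values in $\bbF_{25}^*$. By the Weil pairing, its norm $\theta^6$ is the
cyclotomic character modulo $5$, which is of order four. Hence, the order of
$\theta$ is divisible by eight. As $[K:\bbQ(\zeta_3)]=4$, the restriction
$\theta|_{G_K}$ is of even order. Since $E[5]$ is a quotient of $M_N$, the same
follows for $\psi_N$.
\end{proof}

\section{The Brauer group}
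\label{sec_br}

\subsubsection*{Generalities}
We use the following standard results, for which we refer to \cite{CS}.

\begin{facs}\label{facts}
Let $U$ be a non-singular, geometrically integral variety over a number
field~$k$.

\noindent{\rm i)} $\Br(U)$ is the subgroup of $\Br(k(U))$ formed by the classes
having trivial residue along every prime divisor. The residue of a quaternion
algebra $(f,g)$ along a divisor with valuation $\nu$ is the square class of
$(-1)^{\nu(f)\nu(g)}f^{\nu(g)}g^{-\nu(f)}$.

\noindent{\rm ii)} If all invertible functions on $\overline U$ are constant and
$\Br(\overline U)=0$ then $\Br(U)/\Br(k)\cong H^1(G_k,\Pic\overline U)$,
compatibly with finite extensions of $k$.

\noindent{\rm iii)} For $\alpha\in\Br(U)$ and a place $v$, the evaluation map
$\ev_{\alpha,v}\colon U(k_v)\to\bbQ/\bbZ$ is locally constant. For
$P\in U(k)$, one has $\sum_v\ev_{\alpha,v}(P)=0$.
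\end{facs}

An affine equation with integer coefficients, defining such a variety over
$\bbQ$, has {\em no Brauer--Manin obstruction} if there are a real solution
$P_\infty$ and solutions $P_p$ over all the rings $\bbZ_p$ such that
$\sum_v\ev_{\alpha,v}(P_v)=0$ for every $\alpha\in\Br(U)$.

\subsubsection*{The cohomology of the Picard group}

\begin{prop}\label{coh}
If $\psi_N$ is of order two then $\Br(U_N)/\Br(\bbQ)\cong\bbZ/2\bbZ$. In this
case, the non-trivial element stays non-trivial over every number field
$k\supseteq K$ such that $\psi_N|_{G_k}\neq1$. If $\psi_N$ is not of order two
then $\Br(U_N)/\Br(\bbQ)=0$.
\end{prop}

\begin{proof}[\bf Proof]
By Lemma~\ref{geom} and Fact~\ref{facts}.ii), we have to compute
$H^1(G_\bbQ,M)$ for $M:=M_N$. Put $H:=\psi_N(G_K)$. By Lemma~\ref{even}, one
has $-1\in H$, and hence $M^{G_K}=0$. As $M$ is torsion-free, inflation and
restriction yield
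$$H^1(G_\bbQ,M)\cong H^1(G_K,M)^{\Gal(K/\bbQ)},\qquad
H^1(G_K,M)\cong H^1(H,M)\cong M/(1-\eta)M,$$
for $\eta$ a generator of $H$. If $\eta$ is of order $6$, $10$, or $30$ then
$1-\eta$ is a unit and these groups vanish.

Otherwise, $\eta=-1$ and $H^1(G_K,M)=M/2M$, with its natural Galois operation.
This is a free module of rank one over $\mathcal O_K/2$. As $2$ is unramified,
$\mathcal O_K/2$ is a Galois $\bbF_2$-algebra with group $\Gal(K/\bbQ)$. Galois
descent shows that the invariants form an $\bbF_2$-vector space of dimension
one. Finally, if $\psi_N|_{G_k}\neq1$ then $G_k$ still surjects onto $H$, so
that $H^1(G_K,M)\to H^1(G_k,M)$ is bijective.
\end{proof}

It remains to find out whether $\psi_N$ is ever of order two. We do this by
writing down a non-constant class.

\section{An explicit Brauer class}
\label{sec_expl}

\subsubsection*{Two identities}
For $d\in\bbQ^*$, consider the surface
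$$V_d\colon\ dX^2+25Y^3+36Z^5=27648,$$
and put $V:=V_1$. Note that $27648=2^{10}3^3$. We introduce the polynomials
\begin{gather*}
f:=3-Z,\qquad e:=3-3Z-Y,\qquad A:=fY,\qquad B:=3Z(4-Z),\\
g:=A+B,\qquad g':=A^2-AB+B^2,\\
h:=2Z^4-9Z^3-12Z^2+144Z-288 .
\end{gather*}
Then
\begin{equation}\label{id1}
g=9-fe .
\end{equation}
Furthermore, $f^3(27648-36Z^5)+25B^3=9h^2$. Indeed, either side is nine times
\begin{multline*}
4Z^8-36Z^7+33Z^6+792Z^5-3600Z^4\\{}+1728Z^3+27648Z^2-82944Z+82944 .
\end{multline*}
Since $gg'=A^3+B^3$, it follows that, on $V_d$,
\begin{equation}\label{id2}
25\,gg'=9h^2-df\cdot(fX)^2 .
\end{equation}

\begin{prop}\label{class}
{\rm i)} The quaternion algebras $(df,g)$ and $(df,g')$ define one and the same
class $\alpha_d\in\Br(V_d)$.

\noindent{\rm ii)} The restrictions of $\alpha_d$ to the curves $Y=0$ and $Z=0$
are zero.
\end{prop}

\begin{proof}[\bf Proof]
i) By \eqref{id2}, $gg'$ is a norm from the extension generated by
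$\sqrt{df}$. Thus, the two algebras agree over the function field. Let $C$ be a
prime divisor on $V_d$. If neither $f$ nor $g$ vanishes on $C$ then the residue
of $(df,g)$ is trivial. If $f$ vanishes on $C$ then $g|_C=9$ by \eqref{id1}, and
the residue is trivial again.

Suppose that $g$ vanishes on $C$, so that $f$ does not. Then $df^3X^2=9h^2$ on
$C$. If $h$ were zero on $C$ then $Z$, and hence $Y=-B/f$ and $X$, would take
only finitely many values on $C$, which is absurd. Therefore, $df$ is a square
in the function field of $C$, as required.

ii) Both curves are non-singular and geometrically integral. On either of
them, $f$ is not identically zero and $g'$ is a non-zero square, namely $B^2$
or $A^2$. The restriction is thus zero at the generic point, and
Fact~\ref{facts}.i) applies.
\end{proof}

\subsubsection*{The local evaluation maps}
Write $\alpha:=\alpha_1$. In order to compute $\ev_{\alpha,v}$ on an open subset
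of $V(\bbQ_v)$, it suffices to treat the dense set of points at which none of
$X,Y,Z,e,f,g,g'$ vanishes. There, the value is $0$ or $\frac12$, according to
whether the Hilbert symbol $(f,g)_v=(f,g')_v$ is $1$ or $-1$. Let us also note
the rational point
$$P_0:=(122,8,-1)\in V(\bbQ).$$
As $f(P_0)=4$ and $g(P_0)=17$, every local evaluation at $P_0$ is zero.

\begin{prop}\label{odd}
For every place $v\neq2$, the map $\ev_{\alpha,v}$ is zero on the whole of
$V(\bbQ_v)$.
\end{prop}

\begin{proof}[\bf Proof]
The manifold $V(\bbR)$ is the graph of a continuous function of $(X,Z)$. It is
therefore connected, and it contains $P_0$. This settles the real place.

Let $p$ be an odd prime and $\nu$ the $p$-adic valuation. We write
$s\approx t$ for $s/t\in1+p\bbZ_p$, a relation that makes $s/t$ a square. The
Hilbert symbol is $1$ as soon as one of $f$, $g$, and $e$ is a square. For $e$,
this follows from \eqref{id1}. It is also $1$ when $\nu(f)$ and one of $\nu(g)$
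and $\nu(g')$ are even.\smallskip

\noindent{\em First case: $Y$ or $Z$ is not in $\bbZ_p$.}
Put $T:=25Y^3$ and $T':=36Z^5$. Then $\min(\nu(T),\nu(T'))<0$.

If $\nu(T')<\nu(T)$ then $\nu(Z)<0$ and $X^2\approx-T'$. Hence, $f\approx-Z$ is
a square.

Thus, let $\nu(T)\leq\nu(T')$, which implies $\nu(Y)<0$. We claim that
$\nu(Y)<\nu(3Z)$. This is clear for $\nu(Z)\geq0$, while, for $\nu(Z)<0$,
$$3\nu(Y)\leq\nu(T)\leq\nu(T')=5\nu(Z)+2\nu(3)<3\nu(3Z).$$
Consequently, $e\approx-Y$. If $\nu(T)<\nu(T')$ then $X^2\approx-T$, and $e$ is
a square.

Finally, let $\nu(T)=\nu(T')$. Then $\nu(Z)<0$ and $\nu(Y)\equiv\nu(Z)\pmod2$.
Moreover, $f\approx-Z$ and, by \eqref{id1}, $g\approx-YZ$. If $\nu(Z)$ is even
then so are $\nu(f)$ and $\nu(g)$. If $\nu(Z)$ is odd then $\nu(T)$ is odd and
negative. As $\nu(X^2)$ is even, this forces $T\approx-T'$. Hence, $-YZ$ is a
square, and so is $g$.\smallskip

\noindent{\em Second case: $Y,Z\in\bbZ_p$ and $p\geq5$.}
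If $p\mid f$ then $g\approx9$. Assume that $f$ is a unit. We are done unless $p$
divides both $g$ and $g'$. In that event, $0\equiv g'\equiv3B^2\pmod p$, so that
$Z\equiv0$ or $4\pmod p$. Since $h(0)=-288$ and $h(4)=32$, the value of $h$ is a
unit. Now \eqref{id2} shows $f^3X^2\approx9h^2$, and $f$ is a square.\smallskip

\noindent{\em Third case: $Y,Z\in\bbZ_3$.}
If $Y$ is a unit then $X^2\approx-25Y^3$, and $e\approx-Y$ is a square. If
$3\mid Y$ and $Z$ is a unit then $X^2\approx-36Z^5$, and $f\approx-Z$ is a
square. If $3$ divides both $Y$ and $Z$ then
$$X^2\equiv27\,\big(1024-25(Y/3)^3\big)\pmod{81}.$$
A square divisible by $27$ is divisible by $81$, whence $Y\equiv3\pmod9$. It
follows that $9\mid e$ and $3\mid f$. By \eqref{id1}, $g\approx9$.
\end{proof}

\begin{prop}\label{two}
The open set
$$\Omega:=\{(X,Y,Z)\in V(\bbQ_2)\mid\nu_2(Y)=\nu_2(Z)=-1\}$$
is non-empty, and $\ev_{\alpha,2}$ is constantly $\frac12$ on it.
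\end{prop}

\begin{proof}[\bf Proof]
Write $Y=t/2$ and $Z=s/2$, for $s,t\in\bbZ_2^*$. The equation becomes
$$8X^2+25t^3+9s^5=2^{13}3^3 .$$
Every $2$-adic unit being a cube, there is a solution with $X=0$ and $s=1$.

For an arbitrary point of $\Omega$, the number $\delta:=8X^2$ lies in $2\bbZ_2$
and is twice a square. Hence, $\delta\equiv0$ or $2\pmod8$, and
$t\equiv-s-\delta\pmod8$. The numbers $4A=(6-s)t$ and $4B=3s(8-s)$ are units,
and $4B\equiv-3\pmod8$. Therefore,
$$16g'\equiv2+3(6-s)t\equiv
\begin{cases}5-2s&\text{if }\delta\equiv0,\\5&\text{if }\delta\equiv2\end{cases}
\pmod8 .$$
Up to a square, $f$ is equal to $2u$, for the unit $u:=6-s$. Observe that
$u\equiv s\pmod4$. There are three possibilities.
\begin{itemize}
\item If $\delta\equiv2\pmod8$ then the symbol is $(2u,5)_2=-1$.
\item If $\delta\equiv0\pmod8$ and $s\equiv1\pmod4$ then it is
$(2,3)_2(u,3)_2=(-1)\cdot1$.
\item If $\delta\equiv0\pmod8$ and $s\equiv3\pmod4$ then it is
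$(2,7)_2(u,7)_2=1\cdot(-1)$.\qedhere
\end{itemize}
\end{proof}

\begin{coro}\label{nopoint}
The class $\alpha$ is non-constant, and $\Omega$ contains no rational point.
\end{coro}

\begin{proof}[\bf Proof]
The map $\ev_{\alpha,2}$ takes different values at $P_0$ and on $\Omega$. At a
rational point in $\Omega$, the local evaluations would add up to $\frac12$,
contrary to Fact~\ref{facts}.iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{brauer}]
According to \eqref{scale}, $V\cong U_{N_1}$ for $N_1:=2^{58}3^{51}5^{40}$.
Corollary~\ref{nopoint} and Proposition~\ref{coh} show that $\psi_{N_1}$ is of
order two. By Lemmas~\ref{module}.ii) and~\ref{even}, $\psi_N$ is of order two
if and only if $N/N_1$ is a fifteenth power in $K$. As $[K:\bbQ]$ is prime to
$15$, this means that $N/N_1\in\bbQ^{*15}$. Modulo fifteenth powers,
$N_1\equiv2^{13}3^65^{10}$ and $a^{15}b^{20}c^{24}n\equiv b^5c^9n$. The assertion
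follows from \eqref{scale} and Proposition~\ref{coh}.
\end{proof}

\begin{coro}\label{gen}
For every $d\in\bbQ^*$, the class $\alpha_d$ generates $\Br(V_d)/\Br(\bbQ)$.
\end{coro}

\begin{proof}[\bf Proof]
One has $V_d\cong U_N$ for $N=N_1d^{15}$, so the group is of order two. Put
$k:=K(\sqrt d)$. If $\psi_{N_1}$ were trivial on $G_k$ then it would be the
quadratic character of $k/K$. By Lemma~\ref{module}.ii), $\psi_N$ would be
trivial, which Lemma~\ref{even} excludes. Thus, by Proposition~\ref{coh},
$\alpha$ is non-constant over $k$. The isomorphism $(V_d)_k\to V_k$ given by
$X\mapsto\sqrt d\,X$ pulls $\alpha$ back to $\alpha_d$. Hence, $\alpha_d$ is
non-constant, too.
\end{proof}

\begin{rems}
i) The constant in Theorem~\ref{brauer} may be guessed from a period of $U_N$,
which is essentially
$N^{1/30}\,\Gamma(\frac12)\Gamma(\frac13)\Gamma(\frac15)/\Gamma(\frac1{30})$.
The quotient of Gamma values is $\pi$ times an explicit product of
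radicals~\cite{Vi}, and one chooses $N$ so as to cancel the cube roots and fifth
roots. The polynomials $f$ and $g$ are, up to scalars, principal minors of a
symmetric $3\times3$ matrix having determinant proportional to
$27648-25Y^3-36Z^5$. The proofs above depend on neither observation.

ii) Corollary~\ref{nopoint} shows that weak approximation fails on a del Pezzo
surface of degree one. Other examples of this phenomenon are due to
A.~V\'arilly-Alvarado~\cite{VA}.
\end{rems}

\section{A square, a cube, and a fifth power}
\label{sec_ex}

\subsubsection*{A counterexample to the integral Hasse principle}
The following observation takes care of local solubility at the large primes.

\begin{lem}\label{hasse}
For $p\geq7$ and $a,u\in\bbZ_p^*$, the equation $ax^2+y^3=u$ is soluble in
$\bbZ_p$.
\end{lem}

\begin{proof}[\bf Proof]
The reduction is an elliptic curve minus its origin. By Hasse's bound, it has
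at least $p-2\sqrt p>0$ points, and these lift by Hensel's lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $n$ be any integer. Solubility of $6144x^2+y^3+z^5=n$ over $\bbR$ is clear.
For $p=2,3$, take $x=0$ and $y\in\{0,1\}$ such that $n-y^3$ is a $p$-adic unit.
This unit is a fifth power. For $p\geq5$, take $z\in\{0,1\}$ such that $n-z^5$
is a unit. If $p=5$ then it is a cube, and if $p\geq7$ then Lemma~\ref{hasse}
applies.

Now suppose that $(x,y,z)$ is an integral solution of \eqref{maineq}. Note that
$6144=2^{11}\cdot3$ and that the right hand side is $2^{13}$ times an odd
square. In particular, $2^{11}\mid y^3+z^5$. We claim that $y$ and $z$ are odd.

Otherwise, both are even. Put $j:=\min(\nu_2(y^3),\nu_2(z^5))$. If $j<15$ then
the two valuations differ, so that $j=\nu_2(y^3+z^5)\geq11$. Being a multiple of
$3$ or $5$, $j$ is equal to $12$. But then $\nu_2(6144x^2)=12$, which is
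impossible. If $j\geq15$ then $6144x^2\equiv2^{13}\pmod{2^{15}}$, i.e.\
$3x^2\equiv4\pmod{16}$. This is impossible as well, and the claim is proven.

Dividing \eqref{maineq} by $2^33^35^{10}r^{30}$, we find that
$$\Big(\frac{16x}{3\cdot5^5\,r^{15}},\ \frac y{3750\,r^{10}},\
\frac z{150\,r^6}\Big)$$
is a rational point on $V$. As $y$, $z$, and $r$ are odd, it belongs to
$\Omega$. This contradicts Corollary~\ref{nopoint}.
\end{proof}

\begin{rems}
i) Equation \eqref{maineq} does have rational solutions, for instance the one
corresponding to $P_0$.

ii) The factor $2^{10}$ in the coefficient only serves to exclude even $y$ and
$z$. Without it, the last step of the proof shows that $x$, $y$, and $z$ are all
even in every integral solution of
$$6x^2+y^3+z^5=2^{13}3^65^{10}r^{30}\qquad(r\text{ odd}).$$
The first step, on the other hand, provides a primitive solution over every
$\bbZ_p$.
\end{rems}

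\subsubsection*{The equation without coefficients}

\begin{proof}[\bf Proof of Theorem~\ref{classical}]
At every place, there is a solution $P_v$ of $x^2+y^3+z^5=n$ such that $yz=0$,
which is integral when $v$ is finite. Over $\bbR$, this is obvious. For
$p\leq5$, choose $x\in\{0,1\}$ such that $n-x^2$ is a unit. It is a fifth power
if $p=2,3$, and a cube if $p=5$. For $p\geq7$, take $z=0$. If $p\nmid n$ then
Lemma~\ref{hasse} applies, while, for $p\mid n$, the non-singular solution
$(x,y)=(1,-1)$ modulo $p$ lifts.

Constant Brauer classes impose no condition. By Theorem~\ref{brauer}, we may
thus assume that $n=N_1d^{15}$ for some $d\in\bbQ^*$. The isomorphism
$U_n\cong V_d$ from \eqref{scale} only rescales the coordinates. Hence, it sends
each $P_v$ to a point on one of the curves $Y=0$ and $Z=0$.
Proposition~\ref{class}.ii) shows that $\ev_{\alpha_d,v}(P_v)=0$ for every $v$.
By Corollary~\ref{gen}, the family $(P_v)_v$ is orthogonal to the whole Brauer
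group.
\end{proof}

\begin{rem}
Strong approximation may fail nevertheless. For $r$ odd, the equation
$x^2+y^3+z^5=2^{28}3^{21}5^{10}r^{30}$ has solutions in $\bbZ_2$ such that
$\nu_2(y)=5$ and $\nu_2(z)=3$, but no such solution in $\bbZ$. Indeed, dividing
by $6^{18}5^{10}r^{30}$ identifies the surface with $V$ and the set of these
$2$-adic solutions with $\Omega$.
\end{rem}

\section{More examples}
\label{sec_more}

In the other signatures, there is a factorisation to work with. The arguments
below are variations of those in \cite{JK} and \cite{DE}, and we claim no novelty
for the method. If $\chi$ is the character of a quadratic field then a positive
integer $\Phi$ with $\chi(\Phi)=-1$ has odd valuation at some inert prime. A
non-zero norm from that field does not.

Given a prime $\ell$, we choose $D$ as follows. For $\ell=2$, put $D:=3$. For
$\ell\equiv3\pmod4$, put $D:=4$. For $\ell\equiv1\pmod4$, let $D\equiv3\pmod4$ be
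a prime that is a quadratic non-residue modulo $\ell$. The character $\chi$ of
$\bbQ(\sqrt{-D})$ then has conductor $D$ and satisfies $\chi(\ell)=-1$.
Moreover, for odd $\ell$, the order of $(\bbZ/D\bbZ)^*$ is prime to $\ell$.

\begin{lem}\label{norm}
Let $m\equiv1\pmod D$ be a prime. Then $D(x^2+Dy^2)+w^\ell=m^\ell$ has no
integral solution such that $\ell\mid w$.
\end{lem}

\begin{proof}[\bf Proof]
As $\chi(m)=1$, we have $m\neq\ell$, and hence $w\neq\pm m$. The congruence
$w^\ell\equiv1\pmod D$ yields $w\equiv1\pmod D$, after a change of sign if
necessary when $\ell=2$. The integer
$$\Phi:=\frac{m^\ell-w^\ell}{m-w}=m^{\ell-1}+m^{\ell-2}w+\cdots+w^{\ell-1}$$
is positive. For $\ell=2$, this is because $|w|<m$. Since
$\Phi\equiv\ell\pmod D$, there is an inert prime $p$ such that $\nu_p(\Phi)$ is
odd. Clearly, $p\neq m$. Furthermore, $p\neq\ell$, as
$\Phi\equiv m^{\ell-1}\pmod\ell$. From $\Phi\equiv\ell m^{\ell-1}\pmod{m-w}$, we
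conclude that $p\nmid m-w$. Thus, $\nu_p(m^\ell-w^\ell)$ is odd, although this
number is the norm of $Dy+x\sqrt{-D}$.
\end{proof}

\begin{ex}[Signature $(2,2,k)$]\label{ex22k}
Let $\ell$ be a prime divisor of $k$, $D$ be as above, and $c>1$ be a power of
$\ell$ such that $c\equiv1\pmod D$. Then, for infinitely many primes $m$, the
form
$$Dx^2+D^2y^2+c^\ell z^k$$
represents $m^\ell$ locally, but not over $\bbZ$.
\end{ex}

\begin{proof}[\bf Proof]
Let $p_0$ be the prime dividing $D$. By Dirichlet's theorem, there are
infinitely many primes $m\equiv1\pmod D$ that are $p_0$-adically so close to $c$
that $m/c$ is a $k$-th power in $\bbZ_{p_0}$. Lemma~\ref{norm}, applied to
$w=cz^{k/\ell}$, excludes integral solutions.

Over $\bbZ_{p_0}$, there is a solution with $x=y=0$. For $p\neq p_0$, choose
$z\in\{0,1\}$ such that $m^\ell-c^\ell z^k$ is a $p$-adic unit. The form
$D(x^2+Dy^2)$ represents every such unit. This is standard for odd $p$. For
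$p=2$, one has $D\equiv3\pmod4$, and the values $1$, $D$, $4+D$, and $1+4D$ of
$x^2+Dy^2$ cover all odd classes modulo $8$.
\end{proof}

\begin{ex}[Signature $(2,3,4)$]\label{ex234}
For every prime $m\equiv1\pmod{12}$, the form $4x^2+27y^3+16z^4$ represents
$m^3$ locally, but not over $\bbZ$.
\end{ex}

\begin{proof}[\bf Proof]
The form is $4(x^2+4(z^2)^2)+(3y)^3$, so Lemma~\ref{norm} applies with $\ell=3$.
For $p\neq3$, there is the solution $(0,m/3,0)$. In $\bbZ_3$, the number $m^3/4$
is a square.
\end{proof}

\begin{ex}[Signature $(2,3,3)$]\label{ex233}
For every prime $m\equiv1\pmod5$, the form $25x^2+y^3+z^3$ represents $5m^2$
locally, but not over $\bbZ$.
\end{ex}

\begin{proof}[\bf Proof]
An integral solution satisfies $y^3+z^3=5(m^2-5x^2)$. This number is exactly
divisible by $5$, whence $y\equiv-z\not\equiv0\pmod5$. The positive integer
$\Phi:=y^2-yz+z^2$ is congruent to $3y^2$, a non-residue modulo $5$. Thus,
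$\nu_p(\Phi)$ is odd for some prime $p$ that is inert in $\bbQ(\sqrt5)$. We have
$p\neq2$, since $\Phi$ is a norm from $\bbQ(\zeta_3)$. Now $p\mid m^2-5x^2$
forces $p=m$. But $m$ is split, a contradiction.

Concerning local solubility, $5m^2$ is a cube in $\bbZ_2$, $(5m^2-1)/25$ is a
square in $\bbZ_3$, and $5m^2-1$ is a cube in $\bbZ_5$. For $p\geq7$, choose
$z\in\{0,1\}$ such that $5m^2-z^3$ is a unit and apply Lemma~\ref{hasse}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{all}]
Theorem~\ref{main} and Examples~\ref{ex22k}, \ref{ex234}, and~\ref{ex233} cover
all signatures.
\end{proof}

\end{document}
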